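\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Solitons of the Curve Shortening Flow on the hyperbolic plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of da Silva and Tenenblat on the solitons of the curve shortening flow on the hyperbolic plane. Every nonzero vector of Minkowski 3-space determines a 2-parameter family of solitons, and every soliton is complete and embedded, with curvature tending to $-1$, $0$ or $1$ at each end. We use the fact that the curvature solves a Duffing equation with a monotone friction coefficient. The argument treats timelike, lightlike and spacelike vectors at once, and it shows that the embedding is proper.
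\end{abstract}

\section{Introduction}

A family of curves on a Riemannian surface moves by the \emph{Curve Shortening Flow} (CSF) when its normal velocity equals its geodesic curvature. A curve whose evolution is a motion by isometries of the surface is called a \emph{soliton}.

On the Euclidean plane, Gage and Hamilton \cite{GH} and Grayson \cite{Gr1} proved that closed embedded curves shrink to round points, and Halldorsson \cite{Ha} classified the self-similar solutions. Dos Reis and Tenenblat \cite{RT} described the solitons of the sphere by means of a system of three first order equations, satisfied by the components of a fixed vector in the moving frame of the curve.

The solitons of the hyperbolic plane $\Hy$ were described by da Silva and Tenenblat \cite{ST} and, independently, by Woolgar and Xie \cite{WX}. Both papers adapt the system of \cite{RT} and study its solutions in a series of lemmas. In \cite{ST}, the analysis is divided according to the causal type of the fixed vector. It controls the critical points of the curvature and uses the stable and unstable sets of the singular points. Woolgar and Xie also state that the solitons are properly embedded and asymptotic to horocycles or geodesics. For recent related work, see Krznari\'c and L\'opez \cite{KL} and da Silva and Reyes \cite{SR}.

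In this paper we prove the main theorem of \cite{ST} by a shorter route. Differentiating the system once more gives an equation for the curvature,
\[
k''=\eta k'+k-k^{3},\qquad\text{where}\quad \eta'=-k^{2}.
\]
If $\eta\to-\infty$, the energy of this oscillator eventually decreases, so that $k$ and $k'$ are bounded, and the first integral of the system then forces $k^2\to1$. Otherwise $k$ is square integrable, and it tends to $0$. This alternative replaces the phase space analysis.

The equation for $k$ is the soliton form of the known evolution equation $k_t=k_{ss}+k^3-k$ (see \cite{Gr2}), and the energy is the usual one for a damped Duffing oscillator. To our knowledge they have not been used for this theorem before. The following ingredients are taken from earlier work, and are proved again below. Theorem \ref{t1} and the system \eqref{sys} are in \cite{ST,WX}. The Gauss--Bonnet argument of Lemma \ref{inj} is from \cite{ST}. The observation that unit speed gives completeness is in \cite{WX}. The monotonicity of the function $F$ in Proposition \ref{p1} is an integrated form of a second derivative test used in both papers.

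\section{Main Results}

Let $\R^3_1$ denote $\R^3$ with the inner product $\ip{u}{w}=-u_1w_1+u_2w_2+u_3w_3$ and the cross product defined by $\ip{u\times w}{z}=\det(u,w,z)$. We use the model
\[
\Hy=\{x\in\R^3_1:\ \ip{x}{x}=-1,\ x_1>0\},
\]
whose isometries are the elements of the Lorentz group $O_1(3)$ that preserve this sheet. A curve $X:I\to\Hy$ parametrized by arc length has tangent $T=X'$, normal $N=X\times T$ and geodesic curvature $k=\ip{T'}{N}$. The frame $X,T,N$ is orthonormal, $\det(X,T,N)=1$, and
\begin{equation}\label{frenet}
X'=T,\qquad T'=kN+X,\qquad N'=-kT.
\end{equation}

\begin{definition}
The curve $X$ is a \emph{soliton} of the CSF if there is a smooth family $M(t)$ of isometries of $\Hy$, with $M(0)=Id$, such that the curves $\hat X(s,t)=M(t)X(s)$ satisfy
\begin{equation}\label{csf}
\ip{\partial_t\hat X}{\hat N}=\hat k,
\end{equation}
where $\hat N$ and $\hat k$ are the normal and the curvature of $\hat X(\cdot,t)$. Geodesics are the \emph{trivial} solitons.
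\end{definition}

\begin{theorem}\label{t1}
A curve $X:I\to\Hy$ parametrized by arc length is a soliton if, and only if, for some $v\in\R^3_1\setminus\{0\}$,
\begin{equation}\label{sol}
k(s)=\ip{T(s)}{v}\qquad\text{for all } s\in I.
\end{equation}
\end{theorem}

We call a curve satisfying \eqref{sol} a \emph{$v$-soliton}. The main theorem is the following.

\begin{theorem}\label{t2}
Let $v\in\R^3_1\setminus\{0\}$.
\begin{itemize}
\item[i)] There is a 2-parameter family of pairwise distinct $v$-solitons with non-constant curvature. In particular, they are non-trivial.
\item[ii)] Every $v$-soliton extends to a $v$-soliton $X:\R\to\Hy$, and this map is a proper embedding.
\item[iii)] The limits $\lim_{s\to-\infty}k(s)$ and $\lim_{s\to+\infty}k(s)$ exist and belong to $\{-1,0,1\}$.
\end{itemize}
\end{theorem}

\section{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
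For $v\in\R^3_1$, put $A_vx=x\times v$. Since $\ip{A_vx}{y}=\det(x,v,y)$ is skew in $x$ and $y$, the map $A_v$ belongs to the Lie algebra $\mathfrak o_1(3)$. The linear map $v\mapsto A_v$ is injective, hence it is onto this 3-dimensional algebra. Expanding $v$ in the frame $X,T,N$, we get
\[
\ip{A_vX}{N}=\det(X,v,N)=\ip{T}{v}.
\]
If $X$ is a soliton, write $M'(0)=A_v$. Then \eqref{csf} at $t=0$ is \eqref{sol}. If $v=0$, then $k\equiv0$, so $N$ is constant and we may replace $v$ by $N$. Conversely, if \eqref{sol} holds, let $M(t)=\exp(tA_v)$. Then
\[
\ip{\partial_t\hat X}{\hat N}=\ip{M(t)A_vX}{M(t)N}=\ip{T}{v}=k=\hat k.\qedhere
\]
\end{proof}

For the rest of the paper we fix $v\neq0$ and write $c=\ip{v}{v}$. The next proposition contains all the computations that we need.

\begin{proposition}\label{p1}
Along a $v$-soliton defined on an interval containing $0$, the functions $\alpha=\ip{X}{v}$ and $\eta=\ip{N}{v}$ satisfy
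\begin{equation}\label{sys}
\alpha'=k,\qquad k'=\eta k+\alpha,\qquad \eta'=-k^2,
\end{equation}
\begin{equation}\label{int}
-\alpha^2+k^2+\eta^2=c.
\end{equation}
Moreover, if $E=2(k')^2+(k^2-1)^2$ and $F=\alpha k\,e^{-\int_0^s\eta}$, then
\begin{equation}\label{mon}
E'=4\eta\,(k')^2,\qquad F'=(\alpha^2+k^2)\,e^{-\int_0^s\eta}\geq0.
\end{equation}
\end{proposition}

\begin{proof}
The inner product of \eqref{frenet} with $v$ gives \eqref{sys}, and \eqref{int} is $\ip{v}{v}$ computed in the frame $X,T,N$. By \eqref{sys}, $k''=\eta k'+k-k^3$, so that $E'=4k'(k''+k^3-k)=4\eta(k')^2$. Also by \eqref{sys}, $(\alpha k)'-\eta\alpha k=\alpha^2+k^2$, which gives $F'$.
\end{proof}

\begin{lemma}\label{exist}
Given $p\in\Hy$ and a unit vector $u$ tangent to $\Hy$ at $p$, there is a unique maximal $v$-soliton with $X(0)=p$ and $T(0)=u$, and it is defined on $\R$. The reversed curve $s\mapsto X(-s)$ is also a $v$-soliton.
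\end{lemma}

\begin{proof}
By \eqref{frenet}, the $v$-solitons correspond to the integral curves of the smooth vector field
\[
(X,T)\longmapsto\big(T,\ X+\ip{T}{v}\,X\times T\big)
\]
on the unit tangent bundle of $\Hy$. Since $X$ has unit speed, for $|s|\le R$ the pair $(X,T)$ stays in the unit tangent bundle over the closed ball of radius $R$ about $p$. This set is compact, so the solution exists for all $s$. Reversing the curve changes the sign of both sides of \eqref{sol}.
\end{proof}

From now on, all $v$-solitons are defined on $\R$. The following lemma is the main step.

\begin{lemma}\label{ends}
As $s\to+\infty$, the curvature of a $v$-soliton tends to $-1$, $0$ or $1$, and $X(s)$ leaves every compact subset of $\Hy$.
\end{lemma}

\begin{proof}
The function $\eta$ is non-increasing, so there are two cases.

\smallskip
\emph{Case 1: $\eta\to-\infty$.} By \eqref{mon}, $E$ is non-increasing for large $s$. Hence $k$ and $k'$ are bounded on $[0,+\infty)$. It follows from \eqref{sys} and \eqref{int} that
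\[
k+\frac{\alpha}{\eta}=\frac{k'}{\eta}\longrightarrow0
\qquad\text{and}\qquad
\frac{\alpha^2}{\eta^2}=1+\frac{k^2-c}{\eta^2}\longrightarrow1.
\]
Thus $|k|\to1$ and, by continuity, $k\to1$ or $k\to-1$. Moreover, $|\ip{X}{v}|=|\alpha|\to\infty$, so $X(s)$ leaves every compact set.

\smallskip
\emph{Case 2: $\eta$ has a finite limit.} Then $\int_0^\infty k^2\,ds<\infty$, because $\eta'=-k^2$. The derivative $(\alpha^2)'=2\alpha k$ has the sign of the non-decreasing function $F$, so $\alpha^2$ is monotone for large $s$. Hence $k^2=c+\alpha^2-\eta^2$ has a limit in $[0,+\infty]$, and integrability forces this limit to be $0$.

Let $X_1\ge1$, $T_1$ and $N_1$ be the first coordinates of $X$, $T$ and $N$. Computing the square of $(1,0,0)$ in the frame gives $-X_1^2+T_1^2+N_1^2=-1$, so $|N_1|<X_1$. Once $|k|\le\frac12$, \eqref{frenet} yields
\[
X_1''=X_1+kN_1\ge\tfrac12X_1\ge\tfrac12 .
\]
Therefore $X_1\to+\infty$.
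\end{proof}

\begin{lemma}\label{inj}
Every $v$-soliton is injective.
\end{lemma}

\begin{proof}
Suppose not. Since $X$ is an immersion, we can choose $s_1<s_2$ such that $X(s_1)=X(s_2)$ and $X$ is injective on $[s_1,s_2)$. This loop bounds a disk $\Sigma$. It has no cusp: if $T(s_2)=-T(s_1)$, then Lemma \ref{exist} gives $X(s_1+s)=X(s_2-s)$ for all $s$, and $T$ would vanish at $(s_1+s_2)/2$. So its exterior angle $\theta$ satisfies $|\theta|<\pi$. The Gauss--Bonnet formula for a disk of curvature $-1$ with one corner \cite[Section 4-5]{dC} states that
\[
\theta\pm\int_{s_1}^{s_2}k\,ds=2\pi+\operatorname{area}(\Sigma),
\]
where the sign depends on the orientation of the loop. The integral equals $\alpha(s_2)-\alpha(s_1)=0$. Hence $\theta>2\pi$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Lemma \ref{exist}, every $v$-soliton extends to $\R$. Lemma \ref{ends}, applied to $X(s)$ and to $X(-s)$, proves iii) and shows that $X$ is proper. By Lemma \ref{inj}, $X$ is then a proper injective immersion, hence an embedding. This proves ii).

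For i), consider the open set
\[
\Omega=\{p\in\Hy:\ \ip{p}{v}\neq0,\ p\times v\neq0\},
\]
which omits at most a point or a geodesic. For $p\in\Omega$, the vector $p\times v$ is tangent to $\Hy$ at $p$ and orthogonal to $v$. Let $X_p$ be the $v$-soliton that starts at $p$ in this direction. It depends smoothly on $p$. Along $X_p$ we have $k(0)=0$, so $F(0)=0$, while $F'(0)=\ip{p}{v}^2>0$. Since $F$ is non-decreasing, it has no other zero, and therefore neither does $k$. Thus $k$ is not constant, and $p$ is the only point of $X_p$ where the curvature vanishes. Consequently, different points of the 2-dimensional set $\Omega$ give solitons with different images.
\end{proof}

\begin{remark}
In \cite{ST}, the two parameters are the components of $v$ in the initial frame, subject to \eqref{int}. Lemma \ref{exist} allows any initial frame, so it provides those solitons too. In neither description do the parameters count congruence classes. For instance, $\exp(tA_v)$ permutes the curves $X_p$.
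\end{remark}

\section{Describing some Soliton Solutions to the CSF on $\Hy$}

This section is not needed for the proofs above. All three limits in Theorem \ref{t2} occur. For $v=(0,0,1)$, the geodesic $x_3=0$ is a $v$-soliton with $k=0$. The horocycle
\[
X(s)=\big(1+\tfrac{s^2}{2},\,-\tfrac{s^2}{2},\,s\big)
\]
is a $v$-soliton with $(\alpha,k,\eta)=(s,1,-s)$, and its reversal has $k=-1$.

The function $F$ also shows that the limit $0$ is exceptional. Compare the restrictions in \cite[Theorem 1.2]{WX}.

\begin{proposition}\label{zero}
If the curvature of a non-trivial $v$-soliton tends to $0$ at one end, then $v$ is not timelike, $k$ has no zeros, and $|k|\to1$ at the other end.
\end{proposition}

\begin{proof}
We may assume that $k\to0$ as $s\to+\infty$, so we are in Case 2 of Lemma \ref{ends}. By \eqref{int}, $\alpha$ has a finite limit, and by \eqref{sys}, $k'$ has the same limit. Since $k$ is bounded, $\alpha\to0$, and so $c=\lim\eta^2\ge0$.

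The pair $(\alpha,k)$ is a nonzero solution of the linear system $\alpha'=k$, $k'=\eta k+\alpha$. Hence it never vanishes, and $F'>0$. If $F(s_0)\geq0$ for some $s_0$, then $\alpha^2$ would be strictly increasing for $s>s_0$, contrary to $\alpha\to0$. Thus $F<0$, so $k$ has no zeros and $\alpha^2$ is strictly decreasing on $\R$. In particular, $\alpha$ does not tend to $0$ as $s\to-\infty$. By the first paragraph, applied to the reversed curve, neither does $k$.
\end{proof}

For example, the curvature of $X_p$ vanishes only at $s=0$, where $k'(0)=\ip{p}{v}$. Hence $X_p$ consists of two arcs with curvature of opposite signs, which meet at $p$, and
\[
\lim_{s\to\pm\infty}k(s)=\pm\operatorname{sign}\ip{p}{v}.
\]

\begin{thebibliography}{99}

\bibitem{dC} M. P. do Carmo, \emph{Differential Geometry of Curves and Surfaces}, Prentice-Hall, 1976.

\bibitem{GH} M. Gage and R. S. Hamilton, The heat equation shrinking convex plane curves, \emph{J. Differential Geom.} 23 (1986), 69--96.

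\bibitem{Gr1} M. A. Grayson, The heat equation shrinks embedded plane curves to round points, \emph{J. Differential Geom.} 26 (1987), 285--314.

\bibitem{Gr2} M. A. Grayson, Shortening embedded curves, \emph{Ann. of Math.} 129 (1989), 71--111.

\bibitem{Ha} H. P. Halldorsson, Self-similar solutions to the curve shortening flow, \emph{Trans. Amer. Math. Soc.} 364 (2012), 5285--5309.

\bibitem{KL} I. Krznari\'c and R. L\'opez, Geometric aspects of the curve shortening flow in the hyperbolic plane, arXiv:2605.13023.

\bibitem{RT} H. F. S. dos Reis and K. Tenenblat, Soliton solutions to the curve shortening flow on the sphere, \emph{Proc. Amer. Math. Soc.} 147 (2019), 4955--4967.

\bibitem{SR} F. N. da Silva and E. S. Reyes, Soliton solutions to the curvature flow on the 2-dimensional De Sitter space and applications, arXiv:2608.27093.

\bibitem{ST} F. N. da Silva and K. Tenenblat, Soliton solutions to the curve shortening flow on the 2-dimensional hyperbolic space, \emph{Rev. Mat. Iberoam.} 38 (2022), 1763--1782. We refer to the version arXiv:2101.07916.

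\bibitem{WX} E. Woolgar and R. Xie, Self-similar curve shortening flow in hyperbolic 2-space, arXiv:2101.07469.

\end{thebibliography}

\end{document}
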